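\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\def\RR{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\dbar{\bar\partial}

\title[]{Exact Attractor Flows of Eleven-Dimensional Supergravity on Calabi-Yau Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the multi-centred BPS black strings of M-theory on a compact Calabi-Yau threefold lift from five dimensions to exact solutions of eleven-dimensional supergravity, provided that the charges and the asymptotic modulus are K\"ahler classes. No smallness assumption is needed, and the lift is unique among wrapped five-brane geometries. For large charges its fibres approach the Ricci-flat metrics predicted by the attractor mechanism.
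\end{abstract}
\maketitle

\section{Introduction}

Five-branes wrapped on an ample divisor of a Calabi-Yau threefold $X$ give rise to black strings in five dimensions and, once momentum is added, to the black holes whose entropy was counted by Maldacena, Strominger and Witten \cite{MSW}. In the five-dimensional effective theory these strings are known explicitly \cite{CS}. They are determined by a harmonic function on $\RR^3$ with values in the K\"ahler cone of $X$. Up to scale, this function runs from an arbitrary class at infinity to the class of the divisor at each horizon, which is an instance of the attractor mechanism \cite{FKS}. The effective theory, however, ignores the massive Kaluza-Klein modes, and these are sourced when the K\"ahler class varies. It is therefore a basic question whether the attractor flows come from actual solutions of eleven-dimensional supergravity.

The equations to be solved were found in \cite{CEKT}, following \cite{FS}, and were derived in general form in \cite{GMMW}. One has to find a family of K\"ahler forms on $X$, parametrized by $\RR^3$ minus the positions of the strings, which satisfies a fully non-linear equation coupling the Laplacian of $\RR^3$ to the Monge-Amp\`ere operator of $X$. Kastor \cite{Kas} showed that such a family reduces to a black string in five dimensions. As far as we know, the converse has been established only when one can write the solution down. This is the case for flat tori \cite{Tse}, and when the shape of the Ricci-flat metric does not vary, so that one stays inside a consistent truncation (cf. \cite{LSS}).

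The difficulty is that the Ricci-flat metrics in the prescribed classes do not solve the equation in general. A similar situation occurs for the Strominger system. There Andreas and Garcia-Fernandez \cite{AG}, building on \cite{LY}, start from Ricci-flat data in a large radius limit. They perturb these by the implicit function theorem, working modulo the kernel and cokernel of the linearization, and use a cohomological identity to recover the part of the equation which has been projected out (see also \cite{CPY}).

In this paper we carry their method over to black strings, where it yields solutions with large charges. We then prove a priori estimates which allow us to continue these solutions to arbitrary charges. The outcome, Theorem~\ref{thm:main}, is an existence and uniqueness statement parallel to Yau's theorem \cite{Yau}. The equation is neither convex nor concave, and the main new point is that the volume density, corrected by a mixed second derivative of the potential, is a subsolution up to controllable errors (Lemma~\ref{lemma:G}). This quantity is modelled on the geodesic curvature studied by Schumacher \cite{Sch} and on the partial Legendre transform of Streets and Warren \cite{SW}. Our use of the Evans-Krylov argument also follows an idea of \cite{SW}; for related local estimates see \cite{Col}.
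\vskip .5cm
The plan of the paper is the following. Section 2 recalls the equations and their cohomological consequences. Section 3 states the main result and outlines the method, and Section 4 contains the proof. Examples, including four-dimensional black holes, are given in Section 5. Section 6 lists some questions which we leave open.

\section{Preliminaries}

Let $X$ be a compact connected K\"ahler threefold with a nowhere vanishing holomorphic three-form $\Omega$. We set $dV=\frac{3i}{4}\Omega\wedge\bar\Omega$ and assume $\int_X dV=1$; a different normalization amounts to rescaling the coordinate $y$ below. We use $d^c=i(\dbar-\partial)$ and write real $(1,1)$-forms as $\beta=2i\beta_{j\bar k}dz^j\wedge d\bar z^k$, so that $dd^cf$ has components $f_{j\bar k}$. For a K\"ahler form $\omega$ with components $g_{j\bar k}$ we put
$$
\tr_\omega\beta=g^{j\bar k}\beta_{j\bar k},\quad \Delta_\omega=\tr_\omega dd^c,\quad
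\langle\beta,\gamma\rangle=\tr(g^{-1}\beta g^{-1}\gamma),\quad |\partial f|^2=g^{j\bar k}f_jf_{\bar k}.
$$

Fix distinct points $y_1,\dots,y_N\in\RR^3$, with $N\geq1$, and let $B=\RR^3\setminus\{y_1,\dots,y_N\}$. The symbols $\partial_a$ ($a=1,2,3$), $D$ and $\Delta=\sum\partial_a^2$ refer to the variable $y\in B$, whereas $dd^c$ acts along $X$. Given a smooth family $\omega=\omega(y)$ of K\"ahler forms on $X$, define
$$
\rho=\omega^3/dV,\qquad L=\rho^{1/3},
$$
and consider on $\RR^{1,1}\times X\times B$ the fields
\begin{equation}\label{eq:fields}
\begin{split}
ds^2&=L^{-1}ds^2(\RR^{1,1})+L^{-1}g_\omega+L^2|dy|^2,\\
F&=-\sum_a\partial_a\omega\wedge *dy^a-d^c\rho\wedge dy^{123}.
\end{split}
\end{equation}
The equation we are concerned with is
\begin{equation}\label{eq:string}
\Delta\omega+dd^c\rho=0.
\end{equation}

Its meaning comes from the following result \cite[\S3.2]{GMMW}. Consider a metric $L^{-1}ds^2(\RR^{1,1})+g_J+L^2|dy|^2$, where $(J,\Omega)$ is an $SU(3)$-structure on the six-dimensional slices, and a four-form $F$ on the nine-dimensional factor. This background has four Killing spinors, obeying the projections of a five-brane on a divisor, if and only if
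\begin{equation}\label{eq:susy}
dy^{123}\wedge d(LJ)=0,\qquad d\Omega=0,\qquad *_9F=L\,d\big(\tfrac12L^{-1}J^2\big).
\end{equation}
Moreover, given a null Killing spinor, the equations $dF=0$ and $d*F+\frac12F\wedge F=0$ imply all the Einstein equations except one null-null component \cite{GP}.

\begin{lemma}\label{lemma:sugra}
The fields \eqref{eq:fields} satisfy \eqref{eq:susy} with $J=\omega/L$. They solve the field equations of eleven-dimensional supergravity if and only if \eqref{eq:string} holds.
\end{lemma}
\begin{proof}
Since $J^3=dV$, the pair $(J,\Omega)$ is an $SU(3)$-structure, and the first two conditions in \eqref{eq:susy} are clear. On $X$ we have $*_\omega\beta=\frac12(\tr_\omega\beta)\omega^2-\omega\wedge\beta$ for $(1,1)$-forms and $*_\omega d^cf=-\frac12df\wedge\omega^2$. Hence
$$
L\,d\Big(\frac{\omega^2}{2\rho}\Big)=-L^{-2}\sum_a dy^a\wedge*_\omega\partial_a\omega+L^{-5}*_\omega d^c\rho=*_9F,
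$$
which is the third condition. It shows that the eleven-dimensional form $*F$ is closed, and $F\wedge F=0$ for degree reasons. Finally $dF=-(\Delta\omega+dd^c\rho)\wedge dy^{123}$, and the remaining Einstein equation holds by boost invariance in $\RR^{1,1}$.
\end{proof}

Equation \eqref{eq:string} implies that the class $\tau(y)=[\omega(y)]$ is harmonic. By the theorems of B\^ocher and Liouville, a non-negative harmonic function on $B$ is a combination, with non-negative coefficients, of
$$
H_0=1,\qquad H_i=|y-y_i|^{-1}\quad(i=1,\dots,N).
$$
Applying this to the linear functionals which are non-negative on the K\"ahler cone, we see that any solution has
\begin{equation}\label{eq:tau}
\tau=\sum_{\alpha=0}^NH_\alpha\,p_\alpha
\end{equation}
for nef classes $p_\alpha$. The flux of $F$ through a small sphere around $y_i$ is $4\pi p_i$. The function \eqref{eq:tau} is precisely the datum of a five-dimensional black string, with metric $V^{-1/3}ds^2(\RR^{1,1})+V^{2/3}|dy|^2$ and scalars $V^{-1/3}\tau$, where $V=\tau^3$. The horizons and the asymptotic region are non-degenerate when the $p_\alpha$ are K\"ahler classes, and we assume this from now on.

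\section{Method and Main Result}

We first introduce a large radius parameter. If the charges $p_i$ and the positions $y_i$, for $i\geq 1$, are multiplied by $\epsilon^{-1/2}$, then after rescaling $y$ the class is again \eqref{eq:tau} and the equation becomes
\begin{equation}\label{eq:eps}
\epsilon\Delta\omega+dd^c\rho=0.
\end{equation}
For $\epsilon=0$ this says that $\rho$ is constant along $X$. By Yau's theorem it then has a unique solution $\hat\omega(y)$, the Ricci-flat form in $\tau(y)$. Let $\eta_\alpha$ be the Ricci-flat form in $p_\alpha$ and set $\ell_\alpha=(p_\alpha^3)^{1/3}$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $p_0,\dots,p_N$ be K\"ahler classes on $X$ and let $y_1,\dots,y_N\in\RR^3$ be distinct. For every $\epsilon\in(0,1]$ there is exactly one smooth family of K\"ahler forms $\omega(y)\in\tau(y)$, $y\in B$, which solves \eqref{eq:eps}. It satisfies
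\begin{equation}\label{eq:mainest}
\|\omega(y)-\hat\omega(y)\|_{C^k(X)}\leq\frac{C_k\,\epsilon}{1+|y|}
\qquad\text{and}\qquad L\geq\sum_{\alpha=0}^N\ell_\alpha H_\alpha,
\end{equation}
with $C_k$ independent of $y$ and $\epsilon$.

For $\epsilon=1$ the fields \eqref{eq:fields} are a smooth supersymmetric solution of eleven-dimensional supergravity on $\RR^{1,1}\times X\times B$. As $|y|\to\infty$ it is asymptotic to $\RR^{1,4}\times(X,\eta_0/\ell_0)$. As $y\to y_i$ it is asymptotic to $AdS_3\times S^2\times(X,\eta_i/\ell_i)$, with radii $2\ell_i$ and $\ell_i$.
\end{thm}

The uniqueness statement assumes nothing about the behaviour of $\omega$ near the $y_i$ or at infinity. Thus solutions of \eqref{eq:string} with K\"ahler $p_\alpha$ correspond bijectively to the five-dimensional strings.

To explain the method, let $\chi=\sum H_\alpha\eta_\alpha$, so that $\Delta\chi=0$. We say that a function on $X\times B$ has \emph{mean zero} if its integral against $dV$ over each fibre vanishes. Any family in the class $\tau$ can be written uniquely as
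$$
\omega=\chi+dd^c\varphi=\hat\omega+dd^cu,\qquad\varphi=\hat\varphi+u,
$$
with $\varphi$, $\hat\varphi$ and $u$ of mean zero. Equation \eqref{eq:eps} says that $\epsilon\Delta\varphi+\rho$ is constant along $X$. Because $\int_X\omega^3=V$, it is equivalent to
\begin{equation}\label{eq:scalar}
\mathbf L^\epsilon(u):=\epsilon\Delta\varphi+\rho-V=0.
\end{equation}
The linearization of $\mathbf L^\epsilon$ is
$$
\cL=\epsilon\Delta+\rho\Delta_\omega .
$$
At $\epsilon=0$ its kernel and cokernel consist of all the functions of $y$ alone. As in \cite{AG} we work on the complement, that is, on functions of mean zero. The identity $\int_X\omega^3=V$ ensures that $\mathbf L^\epsilon$ takes its values there, so no part of the equation is lost. We show that $\cL$ is invertible on suitable weighted spaces, uniformly in $\epsilon$. This gives solutions for small $\epsilon$ and shows that solvability is an open condition in $\epsilon$.

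To reach $\epsilon=1$ we bound in turn the potential, the density $\rho$ from below, the form $\omega$ from below, $\rho$ from above, and the H\"older norm of $\omega$.

\section{Existence of solutions}

Unless stated otherwise, $c$ and $C$ denote positive constants which depend only on $X$, $\Omega$, the $p_\alpha$ and the $y_i$, and $\epsilon$ ranges over $(0,1]$. We write $\omega_*=\eta_0$ and use the weights
$$
H=\sum_{\alpha=0}^NH_\alpha,\qquad w=\sum_{i=1}^N\frac1{1+|y-y_i|}.
$$
We say that $y$ tends to an \emph{end} if $y\to y_i$ for some $i$ or $|y|\to\infty$. Then $w\leq H$, $w/H\to0$ at the ends, $w$ is comparable to $(1+|y|)^{-1}$, and
\begin{equation}\label{eq:w}
-\Delta w=\sum_i\frac{2}{|y-y_i|(1+|y-y_i|)^3}\geq cH(1+|y|)^{-4}.
\end{equation}

The \emph{chart at} $y_0\in B$ is defined by
$$
y=y_0+\sqrt\epsilon\,H(y_0)^{-1}\tilde y,\qquad|\tilde y|\leq\tfrac12 .
$$
On it $|y-y_0|\leq\frac12|y_0-y_i|$ for all $i$, so that $\frac23\leq H/H(y_0)\leq2$. By the \emph{rescaled data} in a chart we mean $\omega,\hat\omega,\chi,\varphi$ divided by $H(y_0)$, and $\rho,V$ divided by $H(y_0)^3$. In the variable $\tilde y$ they turn \eqref{eq:scalar} into
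\begin{equation}\label{eq:local}
\Delta\varphi+\rho=V,\qquad\omega=\chi+dd^c\varphi,\qquad\Delta\chi=0,
\end{equation}
where $\chi\geq c\,\omega_*$, and $\chi$ and $V$ are uniformly bounded with all their derivatives.

For a weight $m$ let
$$
\|u\|_{k,m}=\sup_{y_0\in B}\;m(y_0)^{-1}\|u\|_{C^{k,1/2}(X\times\{|\tilde y|\leq1/4\})}.
$$
For the weights we use, replacing $1/4$ by another radius in $(0,1/2]$ gives a uniformly equivalent norm. Let $\mathcal V_1$ and $\mathcal V_2$ be the Banach spaces of functions of mean zero with finite norm $\|\cdot\|_{2,w}$ and $\|\cdot\|_{0,H^2w}$, respectively. Their norms depend on $\epsilon$, but are uniformly equivalent for $\epsilon$ in a compact subset of $(0,1]$.

\begin{lemma}\label{lemma:error}
In every chart the rescaled $\hat\varphi$ and $\hat\omega$ are uniformly bounded with all their derivatives, and $\hat\omega\geq cH\omega_*$. The function $E=\Delta\hat\varphi$ satisfies $\|E\|_{k,H^2w}\leq C_k$ for all $k$, and $|E|<-C_0\Delta w$ for some constant $C_0$.
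\end{lemma}
\begin{proof}
For $x$ in the standard simplex of $\RR^{N+1}$, let $\Phi(x)$ be the potential of mean zero for which $\sum x_\alpha\eta_\alpha+dd^c\Phi(x)$ is Ricci-flat. By Yau's theorem and the implicit function theorem, $\Phi$ is smooth on the closed simplex. We have $\hat\varphi=H\Phi(x(y))$ with $x_\alpha=H_\alpha/H$.

Near $y_i$ we may multiply the numerator and denominator of $x_\alpha$ by $|y-y_i|$. This, and direct differentiation elsewhere, shows that
$$
|D^kx|\leq C_kH^{k-1}(1+|y|)^{-2}\qquad(k\geq1),
$$
and the first assertion follows. Since $H$ and $Hx_\alpha$ are harmonic, $H\Delta x+2DH\cdot Dx=0$, and so
$$
E=H\sum_a\Phi''(x)(\partial_ax,\partial_ax).
$$
Hence $E$ and its derivatives in the chart at $y_0$ are $O(H(y_0)(1+|y_0|)^{-4})$. We conclude by \eqref{eq:w}.
\end{proof}

It follows that $\mathbf L^\epsilon\colon\mathcal V_1\to\mathcal V_2$ is well defined. It is polynomial in $(\epsilon,u)$. We call a zero $u\in\mathcal V_1$ of $\mathbf L^\epsilon$ an \emph{admissible solution} if $\omega=\hat\omega+dd^cu$ is positive. Such a solution is smooth by elliptic regularity, and
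\begin{equation}\label{eq:ends}
(\omega-\hat\omega)/H\to0\quad\text{at the ends, uniformly on }X.
\end{equation}
In particular $\omega$ is equivalent to $H\omega_*$, with a constant which for the moment depends on the solution.

\begin{prop}\label{prop:linear}
Let $\omega$ be a smooth family of K\"ahler forms with $\omega\geq\Lambda^{-1}H\omega_*$ and $\|\omega\|_{0,H}\leq\Lambda$. Then $\cL\colon\mathcal V_1\to\mathcal V_2$ is an isomorphism, and the norm of its inverse is bounded in terms of $\Lambda$, independently of $\epsilon$.
\end{prop}
\begin{proof}
Since $\rho\Delta_\omega u\,dV=3dd^cu\wedge\omega^2$, the operator $\cL$ preserves the condition of mean zero. Let $\cL u=f$ with $u$ of mean zero, and let $e(y)$ be the norm of $u(\cdot,y)$ in $L^2(X,dV)$. Where $e>0$, the Cauchy-Schwarz and Poincar\'e inequalities give
$$
\epsilon\,e\Delta e\geq\epsilon\int_Xu\Delta u\,dV=\int_Xuf\,dV+3\int_Xdu\wedge d^cu\wedge\omega^2\geq\mu H^2e\,(e-Aw),
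$$
where $\mu>0$ depends on $\Lambda$ and $A=\mu^{-1}\|f\|_{0,H^2w}$. As $Aw+\delta H$ is superharmonic, the function $e-Aw-\delta H$ has no positive local maximum for any $\delta\geq0$. If $u\in\mathcal V_1$ and $\delta>0$, it is negative near the ends. Therefore $e\leq Aw$.

In each chart $H(y_0)^{-2}\cL$ is uniformly elliptic with uniformly H\"older coefficients. The interior Schauder estimate, with the $L^2$ norm of $u$ as lower order term, now gives $\|u\|_{2,w}\leq C(\Lambda)\|f\|_{0,H^2w}$.

For surjectivity, exhaust $B$ by smooth relatively compact domains $B_j$ and solve $\cL u_j=f$ on $X\times B_j$ with zero boundary values. The fibre mean of $u_j$ is harmonic and vanishes on $\partial B_j$, so it is zero. The argument above gives $e_j\leq Aw$. By the interior estimates a subsequence converges to a solution in $\mathcal V_1$.
\end{proof}

Let $I\subset(0,1]$ be the set of those $\epsilon$ for which an admissible solution exists.

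\begin{prop}\label{prop:open}
The set $I$ is open. There is $\epsilon_0>0$ such that for each $\epsilon\leq\epsilon_0$ there is an admissible solution with $\|u\|_{2,w}\leq C\epsilon$.
\end{prop}
\begin{proof}
Openness follows from Proposition~\ref{prop:linear} and the implicit function theorem; positivity is preserved because $w\leq H$. For the second claim write
$$
\mathbf L^\epsilon(u)=\epsilon E+\hat\cL u+Q(u),\qquad Q(u)\,dV=3\hat\omega\wedge(dd^cu)^2+(dd^cu)^3,
$$
where $\hat\cL$ is the linearization at $\hat\omega$. On the ball of radius $r\leq1$ in $\mathcal V_1$, the map $Q$ has values in $\mathcal V_2$ and Lipschitz constant at most $Cr$. By Lemma~\ref{lemma:error} and Proposition~\ref{prop:linear}, for small $\epsilon$ the map $u\mapsto-\hat\cL^{-1}(\epsilon E+Q(u))$ is a contraction of a ball of radius $C\epsilon$. Its fixed point is admissible.
\end{proof}

\begin{lemma}\label{lemma:unique}
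If $\omega$ comes from an admissible solution, then it is the only smooth family of K\"ahler forms in the class $\tau$ which solves \eqref{eq:eps}.
\end{lemma}
\begin{proof}
Here constants may depend on $\omega$. Let $\omega'=\omega+dd^cf$ be another solution, with $f$ of mean zero, so that $\epsilon\Delta f+\rho'-\rho=0$. Let $e(y)$ be the $L^2$ norm of $f(\cdot,y)$. Functions of mean zero which are $C\omega_*$-plurisubharmonic form a bounded set in $L^2$, by Green's formula and \cite[Proposition 2.1]{Tian}. Since $dd^cf>-CH\omega_*$, we get $e\leq CH$. Where $e>0$,
$$
\epsilon\,e\Delta e\geq\int_Xdf\wedge d^cf\wedge(\omega^2+\omega\wedge\omega'+\omega'^2)\geq\int_Xdf\wedge d^cf\wedge\omega^2\geq\mu H^2e^2
$$
for some $\mu>0$.

For $0<\delta\leq1$ put $b=H^{1+\delta}+(1+|y|^2)^{\delta/2}$. As $|DH|\leq H^2$, we have $\Delta b\leq3\delta H^2b$. Choose $3\delta<\mu$. The quotient $e/b$ tends to zero at the ends, so if $e\not\equiv0$ it has a positive maximum. At that point $\Delta e\leq3\delta H^2e$, which contradicts the previous inequality.
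\end{proof}

We now turn to the a priori estimates. Let $S=\tr_\omega\omega_*$ and let $\Gamma$ be the difference of the Chern connections of $\omega$ and $\omega_*$. At a given point choose a frame in which $g$ is the identity and $g_*=\mathrm{diag}(s_1,s_2,s_3)$, and set
$$
Y=\sum s_k|(\partial_ag)_{j\bar k}|^2,\qquad Z=\sum s_l|\Gamma^l_{jk}|^2 .
$$
By Cauchy-Schwarz, $|DS|^2\leq SY$ and $|\partial S|^2\leq SZ$. Differentiating $g^{-1}$ twice, and using the Chern-Lu formula \cite{Lu} with Ricci tensor $-(\log\rho)_{j\bar k}$, we have
$$
\Delta S=-\langle\Delta\omega,\omega_*\rangle+2Y,\qquad
\Delta_\omega S\geq-\langle dd^c\log\rho,\omega_*\rangle+Z-KS^2,
$$
where $K$ depends only on $\omega_*$. The form $dd^c\rho-\rho\,dd^c\log\rho=\rho^{-1}d\rho\wedge d^c\rho$ is non-negative. Hence a solution of \eqref{eq:eps} satisfies
\begin{equation}\label{eq:CL}
\cL S\geq2\epsilon Y+\rho Z-K\rho S^2 .
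\end{equation}

\begin{lemma}\label{lemma:lower}
Every admissible solution satisfies
$$
|u|\leq C_0w,\qquad L\geq H_*:=\sum\ell_\alpha H_\alpha,\qquad\omega\geq cH\omega_* .
$$
\end{lemma}
\begin{proof}
For $\delta>0$ the function $u-C_0w-\delta H$ is negative near the ends. At a positive maximum we would have $0<\omega\leq\hat\omega$, hence $\rho\leq V$, and so $\Delta u\geq-E$ by \eqref{eq:scalar}. We would also have $\Delta u\leq C_0\Delta w<-|E|$, which is absurd. Letting $\delta\to 0$ gives $u\leq C_0w$, and the lower bound is proved in the same way. In particular $|\varphi|\leq CH$.

Next, concavity of $\det^{1/3}$ and \eqref{eq:eps} give
$$
\epsilon\Delta L\leq\tfrac13L\tr_\omega(\epsilon\Delta\omega)=-\tfrac13L\Delta_\omega(L^3)\leq-\rho\Delta_\omega L,
$$
that is, $\cL L\leq0$. By \eqref{eq:ends}, $L/H_*\to1$ at the ends. If $t=\inf L/H_*$ were less than $1$, the non-negative supersolution $L-tH_*$ would vanish somewhere. By the strong maximum principle it would vanish identically, contradicting the behaviour at the ends. Thus $L\geq H_*$, and in particular $V/\rho\leq C$.

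Finally, \eqref{eq:CL} implies $\cL\log S\geq\epsilon|D\log S|^2-K\rho S$. Consider the operator
$$
\cL'f=H^{-1}\cL(Hf)=\cL f+2\epsilon\,D\log H\cdot Df .
$$
As $\Delta\log H=-|D\log H|^2$, we obtain
$$
\cL'\log(HS)\geq\epsilon|D\log(HS)|^2-K\rho S\geq-K\rho S.
$$
On the other hand, $\cL\varphi=V+2\rho-\rho\tr_\omega\chi\leq V+2\rho-c\rho HS$. With $A=(K+1)/c$ this yields
$$
\cL'\big(\log(HS)-A\varphi/H\big)\geq\rho S-A(V+2\rho)/H .
$$
So $HS\leq A(V/\rho+2)\leq C$ at any maximum point of $\log(HS)-A\varphi/H$. At the ends $\limsup HS\leq C$, by \eqref{eq:ends} and Lemma~\ref{lemma:error}. Since $\varphi/H$ is bounded, $HS\leq C$ everywhere.
\end{proof}

The upper bound for $\omega$ rests on the next computation, which is local on $X\times\RR^3$.

\begin{lemma}\label{lemma:G}
Let $\varphi$ be a smooth solution of \eqref{eq:local}, where $V=V(y)$, $\chi$ is any harmonic family of closed real $(1,1)$-forms, and $\omega>0$. Put $\cL=\Delta+\rho\Delta_\omega$ and
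$$
\psi_a=\partial_a\varphi,\qquad v_a^j=g^{j\bar k}\partial_{\bar k}\psi_a,\qquad G=\rho+\sum_a|\partial\psi_a|^2 .
$$
Then
$$
\cL G\geq-2\rho\sum_a\Big(\langle\partial_a\omega,\partial_a\chi\rangle+\operatorname{Re}v_a(\tr_\omega\partial_a\chi)\Big).
$$
\end{lemma}
\begin{proof}
Fix $a$ and write $\psi=\psi_a$, $v=v_a$. Differentiating \eqref{eq:local} gives
\begin{equation}\label{eq:psi}
\Delta g_{j\bar k}=-\rho_{j\bar k},\qquad\cL\psi=\partial_aV-\rho\tr_\omega\partial_a\chi .
\end{equation}
We differentiate $|\partial\psi|^2$ twice in $y$, using $\partial_j\psi=g_{j\bar k}\bar v^k$, and apply the Bochner formula along $X$:
\begin{align*}
\Delta|\partial\psi|^2&=2\operatorname{Re}v(\Delta\psi)+\rho_{j\bar k}v^j\bar v^k+2|Dv|^2,\\
\Delta_\omega|\partial\psi|^2&=2\operatorname{Re}v(\Delta_\omega\psi)-(\log\rho)_{j\bar k}v^j\bar v^k+|dd^c\psi|^2+|\nabla_j\nabla_k\psi|^2 .
\end{align*}
Here $|dd^c\psi|^2=\langle dd^c\psi,dd^c\psi\rangle$. By \eqref{eq:psi} and $\partial_a\log\rho=\tr_\omega\partial_a\chi+\Delta_\omega\psi$,
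$$
v(\Delta\psi)+\rho\,v(\Delta_\omega\psi)=v(\cL\psi)-v(\rho)\Delta_\omega\psi=-v(\rho)\,\partial_a\log\rho-\rho\,v(\tr_\omega\partial_a\chi).
$$
The terms in $\rho_{j\bar k}$ cancel, and we are left with
$$
\cL|\partial\psi|^2\geq\frac{|v(\rho)|^2-2\partial_a\rho\operatorname{Re}v(\rho)}{\rho}+\rho|dd^c\psi|^2-2\rho\operatorname{Re}v(\tr_\omega\partial_a\chi).
$$
Differentiating the determinant twice in $y$ and using \eqref{eq:psi} again,
$$
\cL\rho=\sum_a\Big(\frac{(\partial_a\rho)^2}{\rho}-\rho|\partial_a\omega|^2\Big).
$$
When these are added, the derivatives of $\rho$ combine into $\sum_a|v_a(\rho)-\partial_a\rho|^2/\rho\geq0$. It remains to note that $dd^c\psi_a=\partial_a\omega-\partial_a\chi$, whence $|dd^c\psi_a|^2-|\partial_a\omega|^2\geq-2\langle\partial_a\omega,\partial_a\chi\rangle$.
\end{proof}

\begin{lemma}\label{lemma:upper}
For every admissible solution, the rescaled data satisfy $G\leq C$ and $c\,\omega_*\leq\omega\leq C\omega_*$ in every chart.
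\end{lemma}
\begin{proof}
We work with the rescaled data, for which \eqref{eq:CL} holds with $\epsilon=1$. By Lemma~\ref{lemma:lower} we have $|\varphi|\leq C$, $S\leq C$ and $G\geq\rho\geq c$.

In the frame used above, the components of $\partial_a\chi$ are $O(\sqrt{s_js_k})$. Hence $|\langle\partial_a\omega,\partial_a\chi\rangle|\leq C\sqrt Y$. If $\nabla^*$ is the connection of $\omega_*$, then
$$
v_a(\tr_\omega\partial_a\chi)=v_a^lg^{j\bar k}\big(\nabla^*_l(\partial_a\chi)_{j\bar k}-\Gamma^m_{lj}(\partial_a\chi)_{m\bar k}\big),
$$
which is bounded by $C\sqrt G\,(1+\sqrt Z)$. Lemma~\ref{lemma:G} therefore gives $\cL G\geq-Y-\rho Z-C\rho G$, and with \eqref{eq:CL},
\begin{equation}\label{eq:a}
\cL(G+S)\geq-C_1\rho G .
\end{equation}

Now let $P=|D\varphi|^2$. We have $|\cL\varphi|\leq C\rho$, and $|\cL\psi_a|\leq C\rho$ by \eqref{eq:psi}. Also $|D^2\varphi|^2\geq\frac13(\rho-V)^2\geq\frac16\rho^2-C$. After increasing $C_1$ we obtain
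\begin{align}
\cL P&\geq2|D^2\varphi|^2+2\rho(G-\rho)-C\rho\sqrt P\geq\tfrac14\rho G-C_1(1+P),\label{eq:b}\\
\cL\varphi^2&\geq2P-C_1\rho .\label{eq:c}
\end{align}
Set $T=G+S+AP+A'\varphi^2$. Choose first $A$ and then $A'$ so large that
$$
(\tfrac14A-C_1-1)\rho\geq1000,\qquad2A'-C_1A\geq1000A .
$$
Since $C_1A'\rho\leq\rho G+C$, the inequalities \eqref{eq:a}--\eqref{eq:c} give
$$
\cL T\geq1000\,T-C .
$$

Let $T_*$ be the supremum of $T$ over the central fibres $\tilde y=0$ of all charts. It is finite because the solution is admissible. Passing from the chart at $y$ to the chart at $y_0$ multiplies the four terms of $T$ at $y$ by the powers $3,-1,4,2$ of $H(y)/H(y_0)$. Hence $T\leq16T_*$ on every chart.

Take a chart in which $T\geq T_*/2$ at some point of the central fibre. The function $T-64T_*|\tilde y|^2$ is non-positive for $|\tilde y|=\frac12$, so it has an interior maximum, where $T\geq T_*/2$. At that point
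$$
384\,T_*\geq\cL T\geq500\,T_*-C .
$$
Thus $T_*\leq C$, and so $\rho\leq G\leq C$. Together with $\omega\geq c\,\omega_*$ this bounds $\omega$ from above.
\end{proof}

\begin{lemma}\label{lemma:holder}
For every admissible solution and every $k$, the rescaled potential satisfies $\|\varphi\|_{C^k}\leq C_k$ on $X\times\{|\tilde y|\leq\frac14\}$ in every chart.
\end{lemma}
\begin{proof}
Cover $X$ by finitely many holomorphic coordinate balls in which $\rho=\det(g_{j\bar k})$ and $\eta_\alpha=dd^c\phi_\alpha$. On such a ball put
$$
\Psi=\varphi+H(y_0)^{-1}\sum H_\alpha\phi_\alpha-n(\tilde y),
$$
where $n$ is the Newtonian potential of $V$ on the chart, so that $\Delta n=V$. Then $\Psi$ is bounded, $\omega=dd^c\Psi$, and
\begin{equation}\label{eq:flat}
\Delta\Psi+\det(\Psi_{j\bar k})=0 .
\end{equation}
By Lemma~\ref{lemma:upper}, the operator $\cL$ is uniformly elliptic and the $(1,0)$-forms $\sigma_a=\partial(\partial_a\Psi)$ are bounded.

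For a triple $\xi=(\xi_1,\xi_2,\xi_3)$ of constant $(1,0)$-forms and $t\in\RR$, define
$$
W(\xi,t)=\sum_a|\xi_a+t\sigma_a|^2_g+t^2\rho .
$$
This is a bounded function with values in real quadratic forms in $(\xi,t)$. The function $\Psi+2\operatorname{Re}\sum_a\tilde y^a\xi_{a,j}z^j$ also solves \eqref{eq:flat}, with the same metric. Applying Lemma~\ref{lemma:G} to it, with $\chi=0$ and $V=0$, gives $\cL W(\xi,1)\geq0$. By homogeneity and continuity, $\cL W(\xi,t)\geq0$ for all $(\xi,t)$.

Let $x,x'$ be two points, and let primes denote values at $x'$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
\sum_a|\sigma_a'-\sigma_a|^2_{g'}+\rho'+\rho\tr(g'^{-1}g)\geq\rho'+3\rho^{4/3}\rho'^{-1/3}\geq4\rho,
\end{equation}
with equality for $x'=x$. The left hand side is the value of $W(x')$ on $(-\sigma(x),1)$ plus $\rho(x)/6$ times the sum of its values on a real $g(x)$-orthonormal basis of $\{t=0\}$. So it equals $\tr(M(x)W(x'))$ for a matrix $M(x)$ which is uniformly bounded and uniformly positive definite.

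We can now run the Evans-Krylov argument. By \cite[Lemma 17.13]{GT} there are finitely many fixed vectors $\zeta_m$ such that every such matrix is $\sum\beta_m\zeta_m\otimes\zeta_m$ with $c\leq\beta_m\leq C$. The functions $W_m=W(\zeta_m)$ determine $W$ linearly, and \eqref{eq:amgm} reads
\begin{equation}\label{eq:concave}
\sum_m\beta_m(x)\big(W_m(x')-W_m(x)\big)\geq0 .
\end{equation}
Take concentric balls $B_R\subset B_{2R}$. Let $o(R)=\sum_m\operatorname{osc}_{B_R}W_m$ and $f=\sum_m(\sup_{B_{2R}}W_m-W_m)$. Choosing $x'$ in \eqref{eq:concave} to minimize $W_l$ on $\bar B_{2R}$, we find $W_l-\inf_{B_{2R}}W_l\leq Cf$ on $B_{2R}$, for each $l$. Hence $o(2R)\leq Cf$ there.

Each summand of $f$ is a non-negative supersolution. By the weak Harnack inequality \cite[Theorem 9.22]{GT}, its normalized $L^q$ norm on $B_R$, for some uniform $q>0$, is at most $C(o(2R)-o(R))$. Consequently $o(2R)\leq C(o(2R)-o(R))$. This gives a uniform interior H\"older bound for $W$, and in particular for $g$.

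Finally, \eqref{eq:flat} can be written as the linear equation $\Delta\Psi+\frac13\rho\Delta_\omega\Psi=0$, whose coefficients are now uniformly H\"older continuous. Schauder theory bounds the second derivatives of $\Psi$ in a H\"older norm. The higher derivatives are bounded by differentiating \eqref{eq:flat}.
\end{proof}

We have now all the ingredients for the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An admissible solution satisfies the linear equation
$$
\epsilon\Delta u+\frac{dd^cu\wedge(\omega^2+\omega\wedge\hat\omega+\hat\omega^2)}{dV}=-\epsilon E .
$$
By Lemmas~\ref{lemma:upper} and~\ref{lemma:holder}, after division by $H(y_0)^2$ this equation is uniformly elliptic in every chart, with coefficients uniformly bounded in all $C^k$ norms. By Lemma~\ref{lemma:error} and the Schauder estimates,
\begin{equation}\label{eq:final}
\|u\|_{k,w}\leq C_k\big(\epsilon+\sup|u|/w\big),
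\end{equation}
and the right hand side is uniformly bounded by Lemma~\ref{lemma:lower}.

Let $\epsilon_j\in I$ converge to $\epsilon>0$. A subsequence of the corresponding solutions converges smoothly on compact sets. The limit belongs to $\mathcal V_1$ by \eqref{eq:final}, and it satisfies $\omega\geq cH\omega_*$, so it is admissible. Thus $I$ is closed in $(0,1]$. By Proposition~\ref{prop:open} it is also open and non-empty, so $I=(0,1]$. Uniqueness is Lemma~\ref{lemma:unique}.

We have $\sup|u|/w\leq C\epsilon$, by Proposition~\ref{prop:open} when $\epsilon\leq\epsilon_0$ and by Lemma~\ref{lemma:lower} otherwise. Hence \eqref{eq:final} gives the first estimate in \eqref{eq:mainest}. The second is contained in Lemma~\ref{lemma:lower}.

Now let $\epsilon=1$. Lemma~\ref{lemma:sugra} shows that \eqref{eq:fields} is a supersymmetric solution. By \eqref{eq:final} and the formula for $\hat\varphi$ we have $\omega=\eta_0+O(|y|^{-1})$ at infinity and $r\omega=\eta_i+O(r)$ as $r=|y-y_i|\to0$, with the corresponding bounds for all derivatives in the charts. In the first case $L\to\ell_0$. In the second $rL\to\ell_i$, and the metric is asymptotic to
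$$
\frac r{\ell_i}\,ds^2(\RR^{1,1})+\ell_i^2\,\frac{dr^2}{r^2}+\ell_i^2\,g_{S^2}+\ell_i^{-1}g_{\eta_i},
$$
which is the product in the statement.
\end{proof}

\section{Examples}

Theorem~\ref{thm:main} applies to every Calabi-Yau threefold and every collection of ample divisors. We first compare it with the known solutions. If all the $p_\alpha$ are proportional, or if $X$ is a torus, then $\chi$ is Ricci-flat for each $y$ and solves \eqref{eq:string}. By uniqueness, in these cases we recover the strings with constant moduli and the intersecting five-branes of \cite{Tse}.

In general the fibres cannot all be Ricci-flat, so that massive modes are really present. Suppose that $N=1$ and $\omega=\hat\omega$. Then $\hat\omega$ is radial and harmonic, hence equal to $\eta_0+H_1\eta_1$. This form is thus Ricci-flat for all positive values of $H_1$, and so the eigenvalues of $\eta_1$ with respect to $\eta_0$ are constant on $X$. If $t$ is the smallest one, then $p_1-tp_0$ is a nef class with vanishing cube.

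Take for $X$ a generic hypersurface of bidegree $(2,4)$ in $\mathbb P^1\times\mathbb P^3$, with hyperplane classes $J_1$ and $J_2$. Then $J_1^2=0$, $J_1J_2^2=4$ and $J_2^3=2$. Choose $p_0=J_1+J_2$ and $p_1=J_1+2J_2$. Since $X$ contains curves of the form $\mathbb P^1\times\{\mathrm{pt}\}$, the class $p_1-tp_0$ can be nef only for $t\leq1$, and then its cube $2(2-t)^2(8-7t)$ is positive. Therefore the solution given by Theorem~\ref{thm:main} differs from $\hat\omega$.

One can also add momentum along the strings. Write $ds^2(\RR^{1,1})=2dx^+dx^-$ and add to the metric the term $L^{-1}U(dx^+)^2$. By the construction of Garfinkle and Vachaspati \cite{GV,KMR}, the field equations are preserved if $U$ is independent of $x^\pm$ and solves the wave equation of the original metric. For $U=U(y)$ this is just $\Delta U=0$, because $g_\omega/L$ has a fixed volume form.

Let $U=\sum q_\alpha H_\alpha$ with all $q_\alpha>0$, and let $x^+$ have period $\Pi$. We obtain exact eleven-dimensional exteriors for the multi-centred four-dimensional D4--D0 black holes, with arbitrary ample charges and arbitrary asymptotic K\"ahler class. As $r\to0$, the area of $S^1\times X\times\{|y-y_i|=r\}$ tends to
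$$
\tfrac{2\pi}3\,\Pi\,\sqrt{q_i\,p_i^3}.
$$
This is independent of $p_0$, and it has the dependence on the charges of the leading entropy in \cite{MSW}.

\section{Further Directions}

Theorem~\ref{thm:main} describes the region outside the horizons and identifies the near-horizon limits. It does not say how smoothly the solution extends across a horizon. We expect the answer to involve the spectrum of the Laplacian of $\eta_i$, which governs the decay of the massive modes along the throat.

We have also assumed that all the $p_\alpha$ are K\"ahler, whereas the cohomological argument of Section 2 only forces them to be nef. The boundary cases include $p_0=0$, which should give solutions asymptotic to $AdS_3\times S^2\times X$, and charges which are nef but not ample. Our estimates use the equivalence of $\chi$ with $H\omega_*$ and the decay of $w/H$, and would have to be modified in these cases.

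Finally, the five-dimensional black holes made of membranes wrapped on curves \cite{Kas} are described by harmonic functions with values in $H^{2,2}(X)$. The large radius argument seems likely to apply to them as well. The equation is then a system, however, and we do not know an analogue of Lemma~\ref{lemma:G} which would remove the restriction to large charges.

\end{document}
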